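\documentclass[preprint,amsmath,amssymb]{revtex4-1}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks[1]
\newcommand{\erfc}{\mathrm{erfc}}

\begin{document}

\title{Vector meson dominance in holographic photon structure functions:\\ normalization and range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the relation between the photon and $\rho$ meson structure functions at small Bjorken $x$ in holographic QCD with the Brower-Polchinski-Strassler-Tan (BPST) Pomeron. In this model, vector meson dominance has so far been inferred from two fits with independent normalizations. We show that, as $x\to0$, the ratio $F_i^\gamma/F_i^\rho$ becomes $(4\pi\alpha/f_\rho^2)Z(\nu)$ with a logarithmically small error. Here $Z$ is an explicit function of one scaling variable, is common to $F_2$ and $F_L$, and involves no new parameter. The relation holds up to a line in the $(x,Q^2)$ plane, which we determine. Beyond this line vector meson dominance fails, and $F_i^\gamma$ tends to a calculable pointlike term proportional to $1/x$. The crossover is obtained in closed form. We also derive relations that hold at every $x$ and $Q^2$, survive eikonalization, and express $F_i^\gamma$ as a positive superposition of vector meson structure functions.
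\end{abstract}

\maketitle

\section{Introduction}

A real photon probed in deep inelastic scattering (DIS) shows a pointlike component, which is calculable in perturbative QCD~\cite{Witten}, and a hadronic component, which is not. The latter is the important one at the small values of the Bjorken variable $x$ reached at LEP~\cite{OPAL}. It is usually described by vector meson dominance (VMD)~\cite{Sakurai}, whose simplest form is
\begin{equation}
F_i^\gamma(x,Q^2)\simeq\frac{4\pi\alpha}{f_\rho^2}F_i^\rho(x,Q^2).
\label{vmd}
\end{equation}
Heavier states were added in generalized vector dominance~\cite{SS72}, and Schuler and Sj\"ostrand wrote the photon parton distributions as a VMD term plus a continuum of $q\bar q$ states~\cite{SaS}. In these approaches the VMD term is an input.

Holographic QCD allows one to examine Eq.~(\ref{vmd}), because the photon and the $\rho$ meson are modes of a single five-dimensional field. It is well known that the photon couples through the entire tower of vector mesons in such models~\cite{HYS,SakaiSugimoto,SST}, but this does not say how well one meson represents the photon in DIS. At small $x$, holographic DIS~\cite{PS} is governed by the Brower-Polchinski-Strassler-Tan (BPST) Pomeron~\cite{BPST}, which describes the proton data well~\cite{BDST,WSH}. Its saddle point in the angular momentum plane was analyzed for hadron targets in Refs.~\cite{HIM,NW}. For photon targets, Yoshida treated moderate $x$ in supergravity~\cite{Yoshida}, Watanabe and Li applied the BPST kernel~\cite{WL}, and Amorim and Costa fitted the Reggeon couplings in improved holographic QCD~\cite{AC}.

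The closest work is that of Gao, Liu, Lin, and Watanabe~\cite{Gao}. They evaluated the BPST formula with a photon target and with a $\rho$ meson target, and fitted each to nine OPAL points. Both fits were successful, with overall couplings $g_0^2=23.82\pm1.49$ and $72.58\pm4.51$, and this was taken as evidence for VMD. Since the two couplings were adjusted separately, the coefficient in Eq.~(\ref{vmd}) was not tested. The accuracy of the relation and its kinematic range were also left open.

In this paper we address these questions analytically. For the confining BPST kernel we calculate $F_i^\gamma/F_i^\rho$ as $x\to0$, with an error estimate that is uniform in $Q^2$. We find the line at which VMD breaks down, and the structure function on and beyond that line. We also obtain relations between $F_i^\gamma$ and $F_i^\rho$ that need no limit. The saddle point method and the idea of a continuum of vector states come from the works cited above. To our knowledge, the relations derived with them here are new. They are statements about the model, and we perform no new fit.

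Section~\ref{setup} defines the model and fixes the relative normalization of the two targets. Section~\ref{results} contains the results and their derivations, and Sec.~\ref{summary} summarizes them.

\section{Model setup}\label{setup}

With $W^2=Q^2/x$, the structure functions of a target $h$ are~\cite{BDST,WL}
\begin{equation}
F_i^h=\frac{g_0^2\rho^{3/2}Q^2}{32\pi^{5/2}}\int_0^{z_0}\!dz\int_0^{z_0}\!dz'\,
P_{13}^{(i)}(z,Q^2)P_{24}^h(z')\,zz'\,\mathrm{Im}\chi_{mod},
\label{F}
\end{equation}
where $i=T,L,2$ and $F_2=F_T+F_L$. The modified (confining) kernel is
\begin{align}
\mathrm{Im}\chi_{mod}&=\frac{e^{(1-\rho)\tau}}{\sqrt\tau}
\left[e^{-(u-u')^2/\rho\tau}+\mathcal F\,e^{-(u+u')^2/\rho\tau}\right],
\label{chi}\\
\mathcal F&=1-2\sqrt{\pi\rho\tau}\,e^{\eta^2}\erfc(\eta),\qquad
\eta=\frac{u+u'+\rho\tau}{\sqrt{\rho\tau}},
\end{align}
with $u=\ln(z_0/z)$, $u'=\ln(z_0/z')$, and $\tau=\ln(\rho zz'W^2/2)$. These are the expressions of Refs.~\cite{BDST,WL}. Those printed in Ref.~\cite{Gao} lack the $\pi$ in $\mathcal F$ and place the factor $1/2$ outside the logarithm. The conformal kernel is obtained by dropping the second term and the cutoff $z_0$.

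We set the kernel to zero for $\tau\le0$, which is scheme 1 of Ref.~\cite{WL}. Unlike Ref.~\cite{Gao}, we do not replace $z$ and $z'$ in $\tau$ by average values. We assume $1/2\le\rho<1$, and the proton data give $\rho\simeq0.78$~\cite{BDST,WSH}. Since $0<\sqrt\pi\,\eta e^{\eta^2}\erfc(\eta)<1$ and $\eta\ge\sqrt{\rho\tau}$, one has $|\mathcal F|<1$. The kernel is therefore nonnegative and at most twice its first term.

The probe is described by~\cite{PS,WSH}
\begin{equation}
zP_{13}^{(T)}=(Qz)^2K_1^2(Qz),\qquad zP_{13}^{(L)}=w(Qz)^2K_0^2(Qz),
\end{equation}
where $w>0$ is a constant, equal to $0.6198$ in Refs.~\cite{WSH,Gao}. The $\rho$ meson wave function is~\cite{Erlich,Abidin}
\begin{equation}
\psi(z)=\frac{\sqrt2\,zJ_1(m_\rho z)}{z_VJ_1(\beta)},\qquad 0<z<z_V=\frac{\beta}{m_\rho},
\label{psi}
\end{equation}
where $\beta=2.4048$ is the first zero of $J_0$ and $\int dz\,\psi^2/z=1$. We allow $a\equiv\ln(z_0/z_V)$ to be any nonnegative number. A common wall has $a=0$, and the values $z_0=6~\mathrm{GeV}^{-1}$ and $1/z_V=322$~MeV of Ref.~\cite{Gao} give $a=0.659$.

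The normalization of the photon target is not free. For the action $-(4g_5^2)^{-1}\int\sqrt{-g}\,V_{MN}V^{MN}$, the transverse vector field is $V_\mu=eA_\mu+g_5\psi(z)\rho_\mu+\cdots$, because the profile of a real photon is constant in $z$. The Pomeron couples to one local operator quadratic in this field. Each overlap function is thus the squared profile divided by $g_5^2z$:
\begin{equation}
zP_{24}^\rho=p_\rho(u)=\psi^2\,\Theta(u-a),\qquad
zP_{24}^\gamma=\kappa\,p_\gamma(u)=\kappa\,\Theta(u-a),\qquad
\kappa=\frac{4\pi\alpha}{g_5^2}.
\label{dens}
\end{equation}
Projecting the constant profile on $\psi$ gives the coupling in Eq.~(\ref{vmd}),
\begin{equation}
\frac{4\pi\alpha}{f_\rho^2}=\kappa c_\rho^2,\qquad
c_\rho=\int_0^{z_V}\frac{dz}{z}\psi=\frac{\sqrt2}{\beta J_1(\beta)},\qquad c_\rho^2=1.283.
\label{frho}
\end{equation}
Including $\omega$ and $\phi$ in the flavor-symmetric limit only multiplies $\kappa$ by $4/3$.

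It is convenient to introduce
\begin{equation}
\ell=\ln(Qz_0),\qquad \xi=\ln\frac{\rho}{2x},\qquad \tau_0=\ell+\xi,\qquad s=u-\ell,
\end{equation}
so that $\tau=\tau_0-s-u'$ and $Q^2zz'=e^{\tau-\xi}$. The function $I_i(s)=zP_{13}^{(i)}$ is positive and bounded, and it falls faster than any exponential as $s\to-\infty$. Then $F_i^\gamma=\kappa F_i[p_\gamma]$ and $F_i^\rho=F_i[p_\rho]$, where
\begin{equation}
F_i[p]=\mathcal Ne^{-\xi}\int_{-\ell}^\infty ds\,I_i(s)\int_0^\infty du'\,p(u')\,G,\qquad
G=\frac{e^\tau\,\mathrm{Im}\chi_{mod}}{\sqrt{\pi\rho}},\qquad
\mathcal N=\frac{g_0^2\rho^2}{32\pi^2}.
\label{Fp}
\end{equation}

\section{Analytic results}\label{results}

\subsection{The VMD coefficient and its range of validity}\label{main}

Define the kinematic variables
\begin{equation}
\nu=\frac{2\ell}{\rho\tau_0},\qquad \zeta=\frac{2-\nu}{2}\sqrt{\rho\tau_0},
\end{equation}
and the functions
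\begin{gather}
j(\nu)=2-\rho+\frac{\rho\nu^2}{4},\qquad
\varphi_\nu(u)=\cosh\nu u+\frac{2}{\nu}\sinh\nu u,\\
A_h(\nu)=\int_0^\infty du\,p_h(u)\,e^{-j(\nu)u}\varphi_\nu(u),\qquad
Z(\nu)=\frac{A_\gamma(\nu)}{c_\rho^2A_\rho(\nu)}.
\label{A}
\end{gather}
We take $x\to0$ in the region $0\le\ell\le\lambda\xi$, with $\lambda$ arbitrary but fixed. Thus $Q$ may stay fixed or grow as any power of $1/x$, and $0\le\nu<2/\rho$. All error terms below are uniform in $x$ and $Q^2$ in this region. Our main result has three parts, each valid for $i=T,L,2$.

\emph{Hadronic region.} For any fixed $\delta>0$ and $0\le\nu\le2-\delta$,
\begin{equation}
F_i^\gamma(x,Q^2)=\frac{4\pi\alpha}{f_\rho^2}\,Z(\nu)\,F_i^\rho(x,Q^2)\left[1+O(\tau_0^{-1})\right].
\label{R1}
\end{equation}

\emph{Crossover.} In the whole interval $0\le\nu<2$,
\begin{equation}
F_i^\gamma=\frac{4\pi\alpha}{f_\rho^2}\,Z(\nu)E(\zeta)\,F_i^\rho\left[1+O(\tau_0^{-1/2})\right],
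\qquad E(\zeta)=\sqrt\pi\,\zeta\,e^{\zeta^2}\erfc(\zeta).
\label{R2}
\end{equation}

\emph{Pointlike region.} For $\nu\ge2$,
\begin{equation}
F_i^\gamma=\frac{\kappa g_0^2\rho^3\,d_i}{64\pi^2(1-\rho)\,x}\,\frac{\erfc(\zeta)}{2}\left[1+O(\tau_0^{-1/2})\right],
\qquad
\frac{F_i^\rho}{F_i^\gamma}=O\!\left(\frac{e^{-\zeta^2}}{\sqrt{\tau_0}}\right),
\label{R3}
\end{equation}
with $d_T=8/5$, $d_L=16w/15$, and $d_2=d_T+d_L$.

The function $Z$ has a simple pole at $\nu=2$. Along any path to $x=0$ in our region, $F_i^\gamma/F_i^\rho$ therefore stays bounded if and only if $\limsup\nu<2$. The boundary $\nu=2$ is the line
\begin{equation}
x_c(Q^2)=\frac{\rho}{2}\,(Qz_0)^{-(1-\rho)/\rho},
\label{xc}
\end{equation}
and the crossover around it has a width of order $\sqrt{\tau_0}$ in $\ln x$.

The derivation uses only that each density is nonnegative, has a nonzero integral, and has the form
\begin{equation}
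p(u)=p_\infty+q(u),\qquad |q(u)|\le Ce^{-u},
\label{class}
\end{equation}
with $p_\infty=1$ for the photon and $p_\infty=0$ for the meson. It therefore also covers the quasi-real density $p_\gamma=(Pz)^2[K_1^2(Pz)+wK_0^2(Pz)]$ of Ref.~\cite{Gao}, at any fixed virtuality $P^2$.

\subsection{Derivation}

In this subsection $C$ denotes positive constants independent of $x$ and $Q^2$, $j$ stands for $j(\mu)$, and the index $i$ is suppressed. We shall use
\begin{align}
j\mp\mu&=\frac\rho4\,(2\mp\mu)(\mu_*\mp\mu),\qquad \mu_*=\frac4\rho-2>\frac2\rho,
\label{factor}\\
S(\mu)&\equiv j\tau_0-\mu\ell=2\xi-\zeta^2+\frac{\rho\tau_0}{4}(\mu-\nu)^2.
\label{S}
\end{align}
For $\tau>0$ the kernel has the representation
\begin{align}
G&=\int_{-i\infty}^{i\infty}\frac{d\mu}{2\pi i}\,e^{j\tau}
\left[e^{-\mu(u-u')}+\frac{\mu-2}{\mu+2}\,e^{-\mu(u+u')}\right]\nonumber\\
&=\int_{-i\infty}^{i\infty}\frac{d\mu}{2\pi i}\,\frac{2\mu}{\mu+2}\,e^{j\tau-\mu u}\varphi_\mu(u').
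\label{contour}
\end{align}
To check it, write $(\mu-2)/(\mu+2)=1-4\int_0^\infty dv\,e^{-(\mu+2)v}$. The $\mu$ integrals are then Gaussian, and the $v$ integral gives the error function in $\mathcal F$. Because $\tau$ depends on $s$ and $u'$ and reaches zero in Eq.~(\ref{Fp}), the $\mu$ integral cannot simply be taken outside. The first two steps deal with this.

\emph{1. Removing the tails.} For every real $\mu$ one has $(u-u')^2/\rho\tau\ge\mu(u-u')-\rho\tau\mu^2/4$, and hence
\begin{equation}
0\le G\le\frac{2}{\sqrt{\pi\rho\tau}}\,e^{S(\mu)-(j+\mu)s-(j-\mu)u'}.
\label{bound}
\end{equation}
On $0\le\mu\le2/\rho$ we have $j+\mu\ge1$ and $j-\mu\ge-(1-\rho)^2/\rho\ge-1/2$. It follows that
\begin{equation}
I(s)e^{-(j+\mu)s}\le Ce^{-|s|},\qquad |q(u')|e^{-(j-\mu)u'}\le Ce^{-u'/2}.
\label{decay}
\end{equation}
Put $\Lambda=\tau_0/[4(1+\lambda)]$, so that $\Lambda\le\xi/4\le\tau_0/4$.

In the part of Eq.~(\ref{Fp}) containing $q$, we discard the regions $s>\Lambda$ and $u'>\Lambda$. By Eqs.~(\ref{bound}) and (\ref{decay}) with $\mu=\nu$, and since $\tau^{-1/2}$ is locally integrable, this changes the double integral by $O(e^{S(\nu)-\Lambda/2})$.

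In the part containing $p_\infty$, we discard only $s>\Lambda$. Here we use Eq.~(\ref{bound}) with $\mu=\min(\nu,2)$, for which $j-\mu\ge0$. The change is $O(\sqrt{\tau_0}\,e^{S(\min(\nu,2))-\Lambda})$. Relative to the main terms found below, both changes are exponentially small in $\tau_0$, and we omit them from now on.

\emph{2. The target integral.} In the remaining $q$ part $\tau\ge\tau_0/2$, so Eq.~(\ref{contour}) can be integrated under the integral sign. For the constant part we claim that, for $s\le\Lambda$,
\begin{equation}
\int_0^\infty du'\,G=\int_{-i\infty}^{i\infty}\frac{d\mu}{2\pi i}\,
\frac{2\mu}{\mu+2}\,e^{j(\tau_0-s)-\mu u}\,\frac{j+2}{j^2-\mu^2}
\label{const}
\end{equation}
holds exactly. Integrate the first line of Eq.~(\ref{contour}) over $0<u'<U$, with $U<\tau_0-s$. The lower limit gives the right-hand side of Eq.~(\ref{const}), and the upper limit gives
\begin{equation}
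-\int_{-i\infty}^{i\infty}\frac{d\mu}{2\pi i}\,e^{j(\tau_0-s-U)}
\left[\frac{e^{\mu(U-u)}}{j-\mu}+\frac{\mu-2}{\mu+2}\,\frac{e^{-\mu(U+u)}}{j+\mu}\right].
\end{equation}
The integrand is $O(|\mu|^{-2})$ uniformly in $U$, so we may let $U\to\tau_0-s$, where the support of $G$ ends. Then $U-u=\xi-2s>0$. We close the contour to the left in the first term and to the right in the second. By Eq.~(\ref{factor}) no pole is enclosed, so both terms vanish, which proves Eq.~(\ref{const}).

We have thus obtained
\begin{equation}
F[p]=\mathcal Ne^{-\xi}\int_{-i\infty}^{i\infty}\frac{d\mu}{2\pi i}\,e^{S(\mu)}H(\mu),\qquad
H(\mu)=2\mu B(\mu)\tilde A(\mu),
\label{master}
\end{equation}
where
\begin{align}
B(\mu)&=\frac{1}{\mu+2}\int_{-\ell}^{\Lambda}ds\,I(s)\,e^{-(j+\mu)s},\\
\tilde A(\mu)&=p_\infty\frac{j+2}{j^2-\mu^2}+\int_0^\Lambda du'\,q(u')\,e^{-ju'}\varphi_\mu(u').
\end{align}
The function $\tilde A$ is even in $\mu$. At $\mu=\nu$ it differs from $A_h(\nu)$ by an exponentially small amount, for all $\nu$ in the meson case and for $\nu<2$ in the photon case.

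\emph{3. The saddle point.} In the strip $0\le\mathrm{Re}\,\mu\le2/\rho$, put $k=\mathrm{Im}\,\mu$. Then $\mathrm{Re}\,j=j(\mathrm{Re}\,\mu)-\rho k^2/4$. By Eq.~(\ref{decay}), each of the two truncated integrals is bounded, together with its first five derivatives, by a fixed polynomial in $|k|$ times $e^{\rho\Lambda k^2/4}$. The only singularity of $H$ in the strip is the photon pole at $\mu=2$. Away from it, $H$ and these derivatives are bounded by a fixed polynomial times $e^{\rho\tau_0k^2/8}$, whereas $e^{S}$ contains $e^{-\rho\tau_0k^2/4}$.

For the meson, and for the photon with $\nu\le2-\delta$, we can therefore move the contour to $\mathrm{Re}\,\mu=\nu$. Taylor's theorem in $k$, with a fourth-order remainder, gives
\begin{equation}
\int\frac{d\mu}{2\pi i}\,e^{S}H=\frac{e^{2\xi-\zeta^2}}{\sqrt{\pi\rho\tau_0}}
\left[H(\nu)-\frac{H''(\nu)}{\rho\tau_0}+O(\tau_0^{-2})\right].
\label{laplace}
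\end{equation}
The second term must be kept, because the first vanishes at $\nu=0$.

Since $\tilde A$ is even, $\tilde A'(\nu)=O(\nu)$, and so $H''=4B'\tilde A+O(\nu)$. Let $\langle s\rangle$ be the mean of $s$ with the positive weight that defines $B(\nu)$. It is bounded, and
\begin{equation}
-\frac{B'}{B}=\frac1{\nu+2}+\Big(1+\frac{\rho\nu}2\Big)\langle s\rangle=\frac12+\langle s\rangle+O(\nu).
\end{equation}
Using $\nu=2\ell/\rho\tau_0$, the bracket in Eq.~(\ref{laplace}) becomes
\begin{equation}
D\,\tilde A(\nu)+O\!\left(\frac{1+\ell}{\tau_0^2}\right),\qquad
D=\frac{4B(\nu)}{\rho\tau_0}\Big(\ell+\langle s\rangle+\frac12\Big).
\end{equation}
Now $\ell+\langle s\rangle\ge\max(0,\ell-C)$, and $B(\nu)$ is bounded below because its integration range contains $[0,1]$. Hence $D\ge(1+\ell)/(C\tau_0)$. The function $A_h$ is also bounded below, being positive and continuous on a closed interval. We conclude that
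\begin{equation}
F[p_h]=\frac{\mathcal Ne^{\xi-\zeta^2}}{\sqrt{\pi\rho\tau_0}}\,D\,A_h(\nu)\left[1+O(\tau_0^{-1})\right].
\label{fact}
\end{equation}
The factor $D$ contains all dependence on the probe and none on the target. Taking the ratio for the two targets and using Eq.~(\ref{frho}) proves Eq.~(\ref{R1}).

\emph{4. The pole.} For $\nu\le1$ one has $E=1+O(\tau_0^{-1})$, so Eq.~(\ref{R2}) follows from Eq.~(\ref{R1}). It remains to treat the photon for $\nu\ge1$. By Eq.~(\ref{factor}),
\begin{equation}
H(\mu)=\frac{r}{2-\mu}+H_0(\mu),\qquad r=\frac{4B(2)}{1-\rho},
\end{equation}
with $H_0$ analytic in the strip. The function $-H_0(\mu)$ is the average of the derivative of $(2-\mu)H$ over the segment from $2$ to $\mu$. So $H_0$ and its first four derivatives obey the bounds of step 3, and Eq.~(\ref{laplace}) applies to $H_0$ for every $\nu$. The pole term is integrated exactly with $(2-\mu)^{-1}=\int_0^\infty dv\,e^{-(2-\mu)v}$. The result is
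\begin{equation}
F[p_\gamma]=\mathcal Ne^{\xi}\left\{\frac r2\,\erfc(\zeta)
+\frac{e^{-\zeta^2}}{\sqrt{\pi\rho\tau_0}}\left[H_0(\nu)+O(\tau_0^{-1})\right]\right\}.
\label{uniform}
\end{equation}

For $1\le\nu<2$ the expression in braces equals
\begin{equation}
\frac{e^{-\zeta^2}}{\sqrt{\pi\rho\tau_0}}\left[E\,H(\nu)+(1-E)H_0(\nu)+O(\tau_0^{-1})\right].
\end{equation}
Here $H_0(\nu)$ is bounded and $1/H(\nu)\le C(2-\nu)=2C\zeta/\sqrt{\rho\tau_0}$. The function $\zeta(1-E)/E$ is bounded on $\zeta>0$, because $E\sim\sqrt\pi\zeta$ at zero and $1-E\sim1/(2\zeta^2)$ at infinity. It follows that $(2-\nu)/E$ is bounded too. The last two terms are therefore $O(\tau_0^{-1/2})$ relative to the first. Finally, $\ell\ge\rho\tau_0/2$ implies $H(\nu)=DA_\gamma(\nu)[1+O(\tau_0^{-1})]$. Dividing by Eq.~(\ref{fact}) for the meson proves Eq.~(\ref{R2}).

For $\nu\ge2$ we have $\erfc(\zeta)\ge1$, so the second term of Eq.~(\ref{uniform}) is of relative order $\tau_0^{-1/2}$ at most. Up to exponentially small terms, $4B(2)=\int_{-\infty}^\infty ds\,I_i(s)e^{-4s}$. This equals $d_i$ by the standard integral
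\begin{equation}
\int_0^\infty dy\,y^{b-1}K_n^2(y)=\frac{2^{b-3}}{\Gamma(b)}\,
\Gamma^2\Big(\frac b2\Big)\Gamma\Big(\frac b2+n\Big)\Gamma\Big(\frac b2-n\Big)
\label{bessel}
\end{equation}
with $b=6$. Inserting $e^\xi=\rho/2x$ gives the first part of Eq.~(\ref{R3}). The second part follows from Eq.~(\ref{fact}) for the meson, since $DA_\rho$ is bounded. This completes the derivation.

\subsection{Values and interpretation}

For the densities (\ref{dens}), the integrals (\ref{A}) are elementary after $J_1^2$ is expanded in its power series. With $j=j(\nu)$,
\begin{align}
A_\gamma&=e^{-ja}\,\frac{j\varphi_\nu(a)+\varphi_\nu'(a)}{j^2-\nu^2},\label{Ag}\\
A_\rho&=e^{-ja}\sum_{n=0}^\infty b_n\,\frac{(j+4+2n)\varphi_\nu(a)+\varphi_\nu'(a)}{(j+4+2n)^2-\nu^2},\label{Ar}\\
b_n&=\frac{2}{J_1^2(\beta)}\,\frac{(-1)^n(2n+2)!\,(\beta/2)^{2n+2}}{n!\,(n+2)!\,[(n+1)!]^2}.\nonumber
\end{align}
As a check, $e^{-ju}\varphi_\nu(u)=1$ at $\nu=2$, so the series must give $A_\rho(2)=1$, and it does. Eight terms suffice for the values in Table~\ref{tab}.

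\begin{table}[t]
\caption{The coefficient $Z(\nu)$ from Eqs.~(\ref{Ag}) and (\ref{Ar}) for $\rho=0.78$. Equation~(\ref{vmd}) corresponds to $Z=1$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\nu=0$ & $\nu=0.5$ & $\nu=1$ & $\nu=1.5$\\
\hline
$a=0$ & 1.60 & 1.78 & 2.54 & 5.52\\
$a=0.659$ & 1.29 & 1.48 & 2.25 & 5.23\\
\end{tabular}
\end{ruledtabular}
\end{table}

At fixed $Q^2$, the limit $x\to0$ sends $\nu$ to zero. The photon and the meson then have the same dependence on $x$, $Q^2$, and the probe polarization. For $\rho=0.78$ the constant of proportionality is given by
\begin{equation}
Z(0)\simeq\frac{2.163+1.639\,a}{1.353+1.758\,a}.
\end{equation}
It decreases from $1.60$ to $0.93$ as $a$ runs from zero to infinity. For the two cutoffs of Ref.~\cite{Gao}, Eq.~(\ref{vmd}) accounts for $77\%$ of $F_i^\gamma$ in this limit.

The breakdown at $\nu=2$ has a simple origin. The saddle point selects an operator of spin $j(\nu)$ and dimension $2+\nu$~\cite{BPST,BDST}, with anomalous dimension $\nu-j$. The weight in Eq.~(\ref{A}) behaves as $z^{j-\nu}$ near the boundary, and it suppresses the small configurations of the photon only while $j>\nu$. At $\nu=2$ the operator is the conserved energy-momentum tensor, and the suppression is lost. Well beyond this point $\erfc(\zeta)\to2$, and Eq.~(\ref{R3}) depends neither on $Q^2$ nor on the cutoffs. It is a strong coupling counterpart of the pointlike term of Ref.~\cite{Witten}. The $z'$ dependence of $\tau$ matters here: freezing it replaces $e^{-ju}$ by $e^{-u}$ in Eq.~(\ref{A}) and moves the pole to $\nu=1$.

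Equations~(\ref{fact}) and (\ref{bessel}) also give the longitudinal-to-transverse ratio of the meson. At fixed $\nu>0$,
\begin{equation}
R_{L/T}=\frac{F_L}{F_T}\longrightarrow w\,\frac{j(\nu)+\nu}{j(\nu)+\nu+2}.
\end{equation}
By Eqs.~(\ref{R2}) and (\ref{R3}), the photon has the same limit for $\nu\le2$, and the limit $2w/3$ for $\nu\ge2$. Since $\nu$ increases with both $x$ and $Q^2$, this agrees with the trend found numerically in Refs.~\cite{WL,Gao}. A target-independent ratio of similar form is known in the AdS black disk model~\cite{CCP}.

We can also compare with the fits of Ref.~\cite{Gao}. Where their two curves cross, $F_2[p_\gamma]/F_2[p_\rho]$ equals the ratio of their couplings, $72.58/23.82=3.05$. They find a crossing at $Q^2=10~\mathrm{GeV}^2$, with the meson curve higher at smaller $x$. Their photon wave function has no cutoff at $z_V$, so we take $a=0$ in $A_\gamma$ and $a=0.659$ in $A_\rho$. At this $Q^2$, Eq.~(\ref{R2}) gives $EA_\gamma/A_\rho\simeq2.8$ at $x=10^{-3}$ and $3.1$ at $x=10^{-2}$.

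The size of the fitted ratio and the direction of the crossing are thus reproduced with nothing adjusted. This is only a rough check. At these points $\tau_0\simeq7$--$9$, so the error term in Eq.~(\ref{R2}) may amount to tens of percent, and the fits used a frozen $\tau$ and $P^2=0.01~\mathrm{GeV}^2$.

\subsection{Relations at finite $x$}

We now give relations that involve no limit. Let $F_i^\rho(x,Q^2;M)$ be the structure function obtained from Eq.~(\ref{psi}) with $m_\rho$ replaced by $M\ge m_\rho$, at fixed kernel. For the real photon of Eq.~(\ref{dens}), and for all $x$ and $Q^2$,
\begin{equation}
F_i^\gamma(x,Q^2)=\kappa\left[\theta\,F_i^\rho(x,Q^2)+\frac12\int_{m_\rho^2}^\infty\frac{dM^2}{M^2}\,F_i^\rho(x,Q^2;M)\right],
\qquad \frac14\le\theta\le\frac12,
\label{finite}
\end{equation}
where $\theta$ may depend on $x$, $Q^2$, and $i$.

The derivation needs only the form $F_i[p]=\int du\,p(u)\Phi_i(u)$ with $\Phi_i\ge0$. It therefore applies to the modified and conformal kernels, and also to the eikonal amplitude~\cite{BDST}, in which $\mathrm{Im}\chi$ is replaced by $\mathrm{Re}(1-e^{i\chi})\ge0$ at each impact parameter.

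The meson of mass $M=m_\rho e^v$ has the density $p_\rho(u-v)$. Since $p_\rho$ has unit integral, for $u\ge a$ we have
\begin{equation}
1=\int_0^\infty dv\,p_\rho(u-v)+\vartheta(u)\,p_\rho(u),\qquad
\vartheta(u)=\int_0^\infty dv\,\frac{p_\rho(u+v)}{p_\rho(u)}.
\label{partition}
\end{equation}
Lommel's integral gives $\vartheta=\frac12[1-J_0J_2/J_1^2]$, with argument $m_\rho z\le\beta$. In this range $J_0J_2\ge0$, so $\vartheta\le1/2$. Also $(J_1(t)/t)'=-J_2(t)/t\le0$ there, so $p_\rho(u+v)\ge e^{-4v}p_\rho(u)$ and $\vartheta\ge1/4$. Integrating Eq.~(\ref{partition}) against $\Phi_i$ proves Eq.~(\ref{finite}). The bounds cannot be improved for a general $\Phi_i\ge0$, because $\vartheta$ equals $1/2$ at $z=z_V$ and tends to $1/4$ as $z\to0$.

The number $\theta$ can be eliminated at the price of a less simple weight. The function
\begin{equation}
\omega(v)=-\frac12\,p_\rho'(a+v)=\frac{2\beta e^{-3v}}{J_1^2(\beta)}\,J_0(\beta e^{-v})J_1(\beta e^{-v}),\qquad v\ge0,
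\end{equation}
is a probability density, because $p_\rho(a)=2$. By its definition $p_\rho=2(p_\gamma-\omega*p_\gamma)$, where $*$ denotes convolution. Iteration gives
\begin{equation}
p_\gamma=\frac12\sum_{n=0}^{N-1}\omega^{*n}*p_\rho+\omega^{*N}*p_\gamma .
\end{equation}
The last term is the probability that a sum of $N$ independent variables with density $\omega$ is below $u-a$, and it tends to zero. By monotone convergence we obtain the exact relation
\begin{equation}
F_i^\gamma(x,Q^2)=\frac\kappa2\left[F_i^\rho(x,Q^2)+\int_0^\infty dv\sum_{n=1}^\infty\omega^{*n}(v)\,F_i^\rho(x,Q^2;m_\rho e^v)\right].
\label{renewal}
\end{equation}
Its weight is positive and independent of the kernel. Unlike the expansion in radial excitations, it has no off-diagonal terms.

The heavier mesons in these formulas are rescaled copies of the $\rho$ meson. Suppose that the kernel is invariant under dilatations, as the conformal kernel is with or without eikonalization. Multiplying all lengths by $M/m_\rho$ leaves $x$ unchanged and gives $F_i^\rho(x,Q^2;M)=F_i^\rho(x,Q^2m_\rho^2/M^2)$. Equation~(\ref{renewal}) then determines $F_i^\gamma$ from the physical $F_i^\rho$ at the same $x$, and Eq.~(\ref{finite}) becomes
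\begin{equation}
F_i^\gamma(x,Q^2)=\kappa\,\theta\,F_i^\rho(x,Q^2)+\frac\kappa2\int_0^{Q^2}\frac{dk^2}{k^2}\,F_i^\rho(x,k^2).
\end{equation}
This has the structure used by Schuler and Sj\"ostrand~\cite{SaS}. With $g_5^2=4\pi^2$, the value matched to the quark loop~\cite{Erlich}, $\kappa/2=\alpha/2\pi$ is the isovector part of their continuum coefficient. Here the continuum is fixed by $F_i^\rho$ itself, and the coefficient of the meson term is bounded on both sides.

The relation is simplest for the soft-wall vector field~\cite{Karch}. With $t=m_\rho^2z^2/4$, its densities are $p_\gamma=e^{-t}$ and $p_\rho=2t^2e^{-t}$, and $c_\rho^2=1/2$. They satisfy
\begin{equation}
e^{-t}=\frac12\int_1^\infty\frac{d\sigma}{\sigma}\Big(1-\frac1\sigma\Big)\,2(\sigma t)^2e^{-\sigma t},
\end{equation}
where $\sigma=M^2/m_\rho^2$. For any nonnegative dilatation-invariant kernel we therefore have, exactly,
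\begin{equation}
F_i^\gamma(x,Q^2)=\frac{4\pi\alpha}{f_\rho^2}\int_0^{Q^2}\frac{dk^2}{k^2}\Big(1-\frac{k^2}{Q^2}\Big)F_i^\rho(x,k^2).
\end{equation}
Differentiating twice at fixed $x$ gives a local form of VMD,
\begin{equation}
\frac{\partial}{\partial Q^2}\left(Q^4\,\frac{\partial F_i^\gamma}{\partial Q^2}\right)=\frac{4\pi\alpha}{f_\rho^2}\,F_i^\rho .
\label{local}
\end{equation}

\section{Summary}\label{summary}

We have derived VMD for the photon structure functions in holographic QCD with BPST Pomeron exchange. The relative normalization of the photon and $\rho$ meson structure functions, which was fitted in Ref.~\cite{Gao}, is fixed by the model. As $x\to0$ it is given by Eq.~(\ref{R1}), with the same coefficient for $F_2$ and $F_L$. At fixed $Q^2$ and $\rho=0.78$, the limiting coefficient lies between $0.93$ and $1.60$ times that of simple $\rho$ dominance, for every $z_0\ge z_V$. VMD ends at the line (\ref{xc}), where the saddle point reaches spin two. Equations~(\ref{R2}) and (\ref{R3}) describe the passage to a pointlike photon.

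These three formulas are asymptotic statements about single Pomeron exchange. Their corrections decrease only logarithmically and need not be small at LEP energies, and at sufficiently small $x$ multiple exchange must be included. Equations~(\ref{finite}) and (\ref{renewal}) have neither limitation. For dilatation-invariant kernels they, and the soft-wall relation (\ref{local}), connect the $Q^2$ dependence of $F_i^\gamma$ directly to $F_i^\rho$. To the extent that this invariance holds, measurements at future $e^+e^-$ colliders would give access to the structure function of the $\rho$ meson.

\end{document}
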